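# Tight Complexity Bounds for Counting Generalized Dominating Sets in Bounded-Treewidth Graphs: Beyond Finite and Cofinite Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(\sigma,\rho)$-set of a graph is a vertex set $S$ such that the number of neighbors in $S$ belongs to $\sigma$ for vertices inside $S$ and to $\rho$ for vertices outside $S$. Focke et al. found the best base $c$ for counting such sets in time $c^{\mathsf{pw}}n^{O(1)}$, assuming #SETH, when $\sigma$ and $\rho$ are finite or cofinite.

We extend their theorem to all ultimately periodic sets and turn it into an unconditional equivalence. For every non-trivial pair, the optimal base is exactly $(c_{\sigma,\rho})^\kappa$. Here $c_{\sigma,\rho}$ is an explicit integer given by the ranks of two Hankel matrices, and $\kappa\le1$ is the optimal exponent of #3-SAT parameterized by pathwidth. We also give a $(c_{\sigma,\rho})^{\mathsf{tw}}n^{O(1)}$-time algorithm. For efficiently decidable sets that are not ultimately periodic, any constant base would solve #3-SAT in time $2^{\varepsilon\mathsf{pw}}n^{O(1)}$ on infinitely many input lengths, for every $\varepsilon>0$.

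## 1 Introduction

Dynamic programming over a tree decomposition solves many hard graph problems in time $c^{\mathsf{tw}}n^{O(1)}$. Lokshtanov, Marx, and Saurabh [12] showed how a reduction from satisfiability can certify that a base $c$ is optimal. We study this question for a large family of counting problems, and we give reductions in both directions.

Let $\sigma,\rho$ be non-empty subsets of $\mathbb N=\{0,1,\dots\}$. Following Telle [18], a set $S\subseteq V(G)$ is a *$(\sigma,\rho)$-set* if $|N(v)\cap S|$ lies in $\sigma$ for all $v\in S$ and in $\rho$ for all $v\notin S$. Independent sets, dominating sets, and perfect codes are examples. The problem $(\sigma,\rho)$-#DomSet asks for the number of $(\sigma,\rho)$-sets. A decomposition of the stated width is always part of the input.

A *parity class* is the set of all even or of all odd numbers. We call $(\sigma,\rho)$ *trivial* if $\rho=\{0\}$, if $\sigma=\rho=\mathbb N$, or if both sets are parity classes. These cases take polynomial time, the last by Gaussian elimination. Building on van Rooij [16], Focke, Marx, Mc Inerney, Neuen, Sankar, Schepper, and Wellnitz settled finite and cofinite sets.

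**Theorem 1.1 ([6, 7]).** *For every non-trivial pair of finite or cofinite sets, there is an explicit integer $c$ such that $(\sigma,\rho)$-#DomSet can be solved in time $c^{\mathsf{tw}}n^{O(1)}$. Unless #SETH fails, it cannot be solved in time $(c-\varepsilon)^{\mathsf{pw}}n^{O(1)}$ for any $\varepsilon>0$.*

Less is known for other sets. Chapelle [2] gave a single-exponential algorithm for deciding the existence of a $(\sigma,\rho)$-set when both sets are *ultimately periodic*, that is, periodic from some point on. Greilhuber, Schepper, and Wellnitz [9] found the optimal base for decision and optimization problems with two residue classes of the same modulus. They asked about different moduli, complements of residue classes, arbitrary ultimately periodic sets, and non-periodic sets such as the complement of the powers of two. We address all of these for counting. Other recent work treats partial domination [8] and #P-hardness on restricted graph classes [20].

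The general constant comes from linear algebra.

**Definition 1.2.** For $\tau\subseteq\mathbb N$, let $R_\tau$ be the rank over $\mathbb Q$ of the Hankel matrix $([i+j\in\tau])_{i,j\ge0}$. It is finite exactly when $\tau$ is ultimately periodic. Let $m$ be the greatest common divisor of all differences within $\sigma$ and all differences within $\rho$, with $m=0$ for two singletons. Set

- $c_{\sigma,\rho}=R_\sigma+R_\rho$ if $m=1$,
- $c_{\sigma,\rho}=R_\sigma+1$ if $m=2$ and $R_\sigma=R_\rho$ is odd, and
- $c_{\sigma,\rho}=\max\{R_\sigma,R_\rho\}$ otherwise.

For finite or cofinite sets, this is the constant of Theorem 1.1. Some further values are:

| Non-trivial pair | $c_{\sigma,\rho}$ |
|---|---|
| residue classes modulo $a$ and modulo $b$ | $a+b$ if $\gcd(a,b)=1$, else $\max\{a,b\}$ |
| complements of residue classes modulo $a\ge3$ | $2a$ |
| $\sigma=\rho=\{k: k\bmod 2a<a\}$ with $a\geq2$ | $2a+2$ |

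In the last row, tracking the status and the residue of each vertex would give base $4a$.

The hypothesis in Theorem 1.1 also needs attention. Two recent preprints [3, 15] count the satisfying assignments of bounded-width CNF formulas in subexponential time, which refutes #SETH in its usual form. The version with unbounded clause width remains open [14], and the reduction of [7] tolerates long clauses. We prefer a statement that needs no hypothesis.

**Definition 1.3.** Let $\kappa\in[0,1]$ be the infimum of all $\delta\geq0$ such that #3-SAT can be solved in time $2^{\delta\,\mathsf{pw}}n^{O(1)}$, given a path decomposition of width $\mathsf{pw}$ of the primal graph.

The assertion $\kappa=1$ is the counting version of the Primal Pathwidth SETH of Lampis [11]. It follows from #SETH for unbounded clause width. Equivalences between decision problems parameterized by pathwidth appear in [10, 11], and Lampis proposed investigating the counting version. Our main result is the following.

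**Theorem 1.4.** *Let $(\sigma,\rho)$ be a non-trivial pair of ultimately periodic sets. The infimum of all $c\ge1$ such that $(\sigma,\rho)$-#DomSet can be solved in time $c^{\mathsf{pw}}n^{O(1)}$ equals $(c_{\sigma,\rho})^{\kappa}$. In particular, time $(c_{\sigma,\rho}-\varepsilon)^{\mathsf{pw}}n^{O(1)}$ is achievable for some $\varepsilon>0$ if and only if $\kappa<1$.*

So $\kappa=1$ is the weakest assumption under which the lower bound of Theorem 1.1 can hold. Our reductions run in polynomial time, so all these problems are also #P-hard. The base $c_{\sigma,\rho}$ is attained for treewidth as well.

**Theorem 1.5.** *For every non-trivial pair of ultimately periodic sets, $(\sigma,\rho)$-#DomSet can be solved in time $(c_{\sigma,\rho})^{\mathsf{tw}}n^{O(1)}$.*

For the remaining pairs, let $\tau=\rho$ if $\rho$ is not ultimately periodic, and $\tau=\sigma$ otherwise. Let $\theta(n)$ be the least $N$ such that the top-left $n\times N$ block of the Hankel matrix of $\tau$ has rank $n$.

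**Theorem 1.6.** *Let $(\sigma,\rho)$ be non-trivial with $\tau$ not ultimately periodic, and let "$k\in\tau$" be decidable in time $k^{O(1)}$. Suppose that $(\sigma,\rho)$-#DomSet can be solved in time $c^{\mathsf{pw}}n^{O(1)}$ for some constant $c$. Then, for every $\varepsilon>0$, #3-SAT can be solved in time $2^{\varepsilon\mathsf{pw}}\,\theta(n^{O(1)})^{O(1)}$. This is $2^{\varepsilon\mathsf{pw}}n^{O(1)}$ for infinitely many $n$.*

If $\theta$ is polynomially bounded, the conclusion is $\kappa=0$. For example, $\theta(n)=O(n)$ for the powers of two and for their complement. For sets with rapidly growing $\theta$, we do not obtain the conclusion on all input lengths.

## 2 Technical Overview

We keep the two-stage plan of [5, 7]. First we prove hardness for a version of the problem with additional relations, and then we remove the relations.

### 2.1 Lower Bound for the Problem with Relations

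A separator vertex with $k$ selected neighbors on its left and $k'$ on its right contributes the Hankel entry indexed by $k$ and $k'$. Relations with rational values can multiply by the inverse of a nonsingular Hankel block. The vertex then transmits as many values as the rank allows. This use of matrix inversion follows Curticapean, Lindzey, and Nederlof [4].

The neighbors of the separator must satisfy their own constraints. A single construction supplies them for all pairs, replacing the individual providers and managers of [7].

### 2.2 Realizing Relations

The gadgets of [7] rely on the largest element or the largest gap of a set, and periodic sets have neither. We encode gadgets as pairs of polynomials. These span a finite-dimensional algebra, much as in the theory of graph algebras [1, 13].

As in [7], we use an extra vertex that is adjacent to many others. At this one vertex we can afford any linear combination of gadgets. We show that it can simulate every root of the linear recurrences of $\sigma$ and $\rho$. From this we derive arbitrary vertex weights, then one binary relation, and finally all relations.

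### 2.3 Upper Bounds

If $m\ne1$, an edge-counting congruence from [6] restricts the states of a bag and lets us compress them. We compute the compression by linear algebra and show that it changes only locally along a path decomposition. The compressed dynamic program can then be written as a formula of the right pathwidth.

### 2.4 Organization of this Article

Section 3 fixes notation. Section 4 derives Theorem 1.4 from three intermediate results, which are proved in Sections 5 to 8. Section 8 also proves Theorem 1.5, and Section 9 proves Theorem 1.6.

## 3 Preliminaries

### 3.1 Basics

We write $[k]=\{1,\dots,k\}$. All numbers lie in a number field that does not depend on the input. A reduction is *pathwidth-preserving* if it is a polynomial-time Turing reduction that increases the width of the given path decomposition by $O(1)$.

A *$q$-ary network* is a sequence of gates together with wires, each joining two gates. A gate is an integer-valued function, from a fixed finite set, of the values in $[q]$ on its wires. The *value* of the network is the sum, over all assignments to the wires, of the product of the gates. Its *width* is the maximum number of wires between a prefix of the sequence and the rest.

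We often describe a network as a straight-line program on $k$ registers with values in $[q]$. An instruction reads $O(1)$ registers, branches over their new contents, and multiplies the weight of the run by an integer. The value is the total weight of all runs, and the width is at most $k$.

**Lemma 3.1.** *Fix $\ell\geq1$, $q\ge2$, and $\delta>0$.*

1. *#3-SAT with pathwidth $\mathsf{pw}$ reduces in polynomial time to evaluating a $2^\ell$-ary network of width $\mathsf{pw}/\ell+O(1)$.*
2. *Evaluating a $q$-ary network of width $k$ reduces in polynomial time to #3-SAT with pathwidth $(1+\delta)k\log_2q+O(1)$.*

*Proof.* For (1), keep the variables of the current bag in registers, $\ell$ bits per register. Branch when a variable is introduced, check each clause in one bag containing it, and reset the bit of a forgotten variable.

For (2), assign the wires to $k+O(1)$ registers. Encode each block of $\ell'$ registers by $\lceil\ell'\log_2q\rceil$ bits, where $\ell'$ is a large constant. For each gate, create fresh variables for the new contents of the affected blocks, for the sign of the product so far, and for a number between $1$ and the absolute value of the gate. A constraint of constant arity ties these to the old variables. It has a parsimonious 3-CNF encoding of constant size. Count once for each final sign and subtract. ∎

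A CNF formula with $N$ variables and arbitrary clause width can be evaluated with $N+1$ binary registers. By (2), #SETH for unbounded clause width therefore implies $\kappa=1$.

### 3.2 Sets as Sequences

A vertex has *status* $1$ if it is selected and $0$ otherwise. Let $f_1,f_0$ be the indicator sequences of $\sigma,\rho$, and put $R_1=R_\sigma$ and $R_0=R_\rho$. A polynomial $a=\sum_i a_ix^i$ acts on a sequence $f$ by
$$(af)(k)=\sum_ia_if(k+i).$$
We use the following standard facts on linear recurrences.

**Fact 3.2.** *For $k\le R_b$, the first $k$ values of $af_b$ can be prescribed arbitrarily by the choice of $a$. If $R_b=\infty$, no nonzero polynomial annihilates $f_b$, and infinitely many leading square blocks of the Hankel matrix are nonsingular (Kronecker; see [17]). If $R_b<\infty$, the following hold.*

1. *The annihilators of $f_b$ are the multiples of a monic polynomial $p_b$ of degree $R_b$ that divides some $x^i(x^L-1)$. Hence $p_b$ has integer coefficients, and its nonzero roots are simple roots of unity.*
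2. *There is a unique expansion $f_b(k)=\nu_b(k)+\sum_\lambda w_{b,\lambda}\lambda^k$ over the nonzero roots of $p_b$, with $\nu_b$ finitely supported and all $w_{b,\lambda}\neq0$. We have $\nu_b\ne0$ exactly when $p_b(0)=0$. The number $1$ is a root exactly when the set is infinite.*
3. *The leading $R_b\times R_b$ Hankel block is nonsingular.*
4. *If the set lies in one residue class modulo $M$, then all exponents of $p_b$ are congruent modulo $M$.*

For (4), split $p_b$ into parts by exponent modulo $M$. The parts map $f_b$ to sequences with disjoint supports, so each part annihilates $f_b$.

The sets of rank one are $\{0\}$ and $\mathbb N$. For rank two, $p_b$ is $x^2$, $x^2-x$, or $x^2-1$. The last two cases are $\mathbb N\setminus\{0\}$ and the parity classes. In particular, $c_{\sigma,\rho}\ge2$ for non-trivial pairs.

### 3.3 Graphs with Relations and Multipliers

An *instance* is a graph with two kinds of decorations.

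- A *relation* is a number-valued function of the statuses of a tuple of distinct vertices, its *scope*. In a path decomposition, each scope must lie in a bag.
- A *multiplier* is a pair $u=(u_0,u_1)$ of polynomials. A vertex $v$ may carry any number of them, and $u^v$ denotes their coordinatewise product.

The *value* of the instance is
$$\sum_{z\in\{0,1\}^{V(G)}}\ \prod_{v}\big(u^v_{z_v}f_{z_v}\big)\Big(\sum_{w\in N(v)}z_w\Big)\prod_{\text{relations }F}F(z).$$
Without decorations, this is the number of $(\sigma,\rho)$-sets, which we also call *solutions*.

A constant multiplier $(\alpha,\beta)$ is a *weight*; it is the same as a unary relation. The weight $(1,0)$ is the *pin*, which forces a vertex to be unselected. The multiplier $(x,x)$ is the *shift*, which acts like one additional selected neighbor.

## 4 High-level Constructions and Proof of the Main Theorem

Throughout, $(\sigma,\rho)$ is non-trivial. The first ingredient is the lower bound with relations, proved in Section 6.

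**Lemma 4.1.** *Let $c=c_{\sigma,\rho}$ if both sets are ultimately periodic, and let $c\geq2$ be arbitrary otherwise. For every $\delta>0$, #3-SAT with pathwidth $\mathsf{pw}$ reduces in polynomial time to evaluating an instance of pathwidth $(1+\delta)\mathsf{pw}/\log_2c+O(1)$. The instance has no multipliers, and its relations come from a fixed finite set.*

The second ingredient removes the relations and is proved in Section 7.

**Theorem 4.2.** *Let both sets be ultimately periodic. For every finite set of relations, evaluating instances with these relations has a pathwidth-preserving reduction to $(\sigma,\rho)$-#DomSet.*

The third ingredient is the converse reduction, proved in Section 8.

**Lemma 4.3.** *Let both sets be ultimately periodic. Then $(\sigma,\rho)$-#DomSet with pathwidth $\mathsf{pw}$ reduces in polynomial time to evaluating a $c_{\sigma,\rho}$-ary network of width $\mathsf{pw}+O(1)$.*

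*Proof of Theorem 1.4.* By Lemma 4.1 and Theorem 4.2, an algorithm with base $c$ gives $\kappa\le(1+\delta)\log c/\log c_{\sigma,\rho}$ for all $\delta>0$. Hence $c\ge(c_{\sigma,\rho})^\kappa$. Conversely, Lemmas 4.3 and 3.1(2) give an algorithm with base $(c_{\sigma,\rho})^{(\kappa+\delta)(1+\delta)}$ for all $\delta>0$. ∎

## 5 Constructing Providers

A *string* on a vertex set $U$ is a pair $(z,w)\in\{0,1\}^U\times\mathbb N^U$. It prescribes a status and a number of selected neighbors for each vertex. As in [7], a *provider* is a graph that realizes given strings while all its other vertices are satisfied. The sets need not be ultimately periodic in this section.

**Lemma 5.1.** *Let $(z^i,w^i)$, $i\in[N]$, be strings on $U$ such that*

- *(a) $z^i\cdot w^j\equiv z^j\cdot w^i\pmod m$ for all $i,j$, with equality if $m=0$, and*
- *(b) each $z^i\cdot w^i$ is even, and is zero if $\sigma=\{0\}$.*

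*Then there is a graph containing $U$ as an independent set, with distinct vertex sets $S_1,\dots,S_N$, such that the following holds. Under $S_i$, every vertex outside $U$ satisfies its constraint, and each $u\in U$ has status $z^i_u$ and exactly $w^i_u$ selected neighbors.*

*Proof.* Fix $r\in\rho$ with $r\ge1$. Fix $s\in\sigma$, with $s\ge1$ unless $\sigma=\{0\}$. Put $\Delta_{ij}=z^i\cdot w^j-z^j\cdot w^i$.

**Step 1: making every $\Delta_{ij}$ zero.** We enlarge $U$ by vertices whose prescribed numbers of selected neighbors already satisfy their constraints. By (a), for each pair $i<j$ we can write
$$-\Delta_{ij}=\sum_{t=1}^T(s''_t-s'_t)+\sum_{t=1}^T(r'_t-r''_t),\qquad s'_t,s''_t\in\sigma,\quad r'_t,r''_t\in\rho .$$
By padding, $T$ is the same even number for all pairs. For each pair and each $t$, add three vertices:

- one selected exactly in strings $i$ and $j$, with $w^i=s'_t$ and $w^j=s''_t$;
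- one selected exactly in string $i$, with $w^i=s$ and $w^j=r'_t$;
- one selected exactly in string $j$, with $w^j=s$ and $w^i=r''_t$.

All their other entries $w^k$ equal $r$. These vertices cancel the original value of $\Delta_{ij}$. They also add $2Tr$ to $\Delta_{ik}$ and to $\Delta_{jk}$ for each $k\notin\{i,j\}$. Summed over all pairs, these side effects cancel by antisymmetry.

If all elements of $\sigma$ have the same parity, (b) still holds because $T$ is even. Otherwise, for each $i$ add one vertex selected only in string $i$. Choose its entry $w^i\in\sigma$ to restore (b), and set its other entries to $r$. This changes no $\Delta_{ij}$.

**Step 2: the graph.** Take disjoint sets $V_1,\dots,V_N$ of the same large even size. Give each $u\in U$ exactly $w^i_u$ neighbors in $V_i$, so that no vertex has two neighbors in $U$. Call a vertex *$j$-marked* if it has a neighbor $u\in U$ with $z^j_u=1$. Then $V_i$ contains $z^j\cdot w^i$ vertices that are $j$-marked.

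Inside $V_i$, take an $s$-regular graph with a matching that covers exactly the $i$-marked vertices, and delete this matching. This is possible by (b).

Between $V_i$ and $V_j$, take an $r$-regular bipartite graph with a matching that pairs the $j$-marked vertices of $V_i$ with the $i$-marked vertices of $V_j$, and delete this matching. This is possible because $\Delta_{ij}=0$.

Let $S_i=V_i\cup\{u:z^i_u=1\}$. Every vertex of $V_i$ has $s$ neighbors in $S_i$, and $r$ neighbors in $S_j$ for $j\neq i$. ∎

## 6 Lower Bound for the Problem with Relations

We now prove Lemma 4.1.

**Choosing the states.** For a set $A\subseteq\{0,1\}\times\mathbb N$, let $H_A$ be the matrix with entry $[b=b']f_b(k+k')$ in row $(b,k)$ and column $(b',k')$. We choose $A$ with $|A|\ge c$ and $H_A$ nonsingular, using Fact 3.2.

- If some $R_b$ is infinite, take the states $(b,k)$ of a sufficiently large nonsingular leading block.
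- If $m=1$, take all $(b,k)$ with $k<R_b$.
- If $m=2$ and $R_0=R_1$ is odd, take all $(b,k)$ with $k<R_b$ even. Both sets consist of even numbers here, since a set of odd numbers would make its leading block of odd order singular. So both leading blocks split by parity, and their even parts are nonsingular.
- Otherwise, take all $(b,k)$ with $k<R_b$, for a status $b$ of maximum rank.

Let $h$ be a large constant. The rows and columns of the nonsingular matrix $H_A^{\otimes h}$ are strings $(z,w)$. As in [7], we group them by weight, here by the value of $z\cdot w$. There are $O(h)$ groups, so one block has rank $\Omega(c^h/h^2)$.

The tensor square of this block is indexed by strings of length $g=2h$. On its rows, $z\cdot w$ is one fixed even number, and the same holds on its columns. Select a nonsingular submatrix $D$ of order $2^\ell$, where $\ell\ge g\log_2c-O(\log g)$.

The row strings of $D$ satisfy Lemma 5.1(b); if $\sigma=\{0\}$, then $(1,0)$ is the only possible selected state. They also satisfy (a), for one of the following reasons: $m=1$; all entries of $w$ are even and $m=2$; all $z$ are zero; or all $z$ are all-ones and $z\cdot w$ is constant. The same holds for the column strings.

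Let $H$ and $\bar H$ be providers for the rows and the columns, with sets $S_i$ and $\bar S_j$, sharing only the $g$ vertices of $U$. Call their union a *cable*. By construction, $D_{ij}=1$ if $S_i$ and $\bar S_j$ agree on $U$ and their union is a solution of the cable. Otherwise $D_{ij}=0$.

**Construction.** Apply Lemma 3.1(1) and replace each wire by a fresh cable. Assign its copy of $H$ to the earlier gate and its copy of $\bar H$ to the later gate.

Replace each gate $\Gamma$ by a relation on the vertices of the providers assigned to it. The relation is zero unless each of these providers is in one of its designated sets. If the indices are $i_e$ on the outgoing wires and $j_e$ on the incoming wires, its value is
$$\sum_{(a_e)}\Gamma\big((a_e),(i_e)\big)\prod_{e\text{ incoming}}(D^{-1})_{j_e,a_e}.$$

**Correctness and width.** For each wire, $\sum_{j}D_{ij}(D^{-1})_{ja}=[i=a]$. Hence the instance has the same value as the network.

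Use one bag per gate. It contains the providers assigned to that gate and the sets $U$ of all wires passing over it. The width is $g\cdot\mathsf{pw}/\ell+O(1)$, which is as claimed for large $h$. ∎

## 7 Realizing Relations

We now prove Theorem 4.2. Let $\mathbb K$ be our number field, chosen to contain all roots of $p_0p_1$. A multiplier matters only through its image in the algebra
$$\mathcal V=\mathbb K[x]/(p_0)\times\mathbb K[x]/(p_1).$$
A *character* is a pair $(b,\lambda)$ with $p_b(\lambda)=0$. Its value at $u\in\mathcal V$ is $u_b(\lambda)$.

### 7.1 Gadgets and Interpolation

A finite family of multipliers and relations is *available* if evaluating instances that use only its members has a pathwidth-preserving reduction to $(\sigma,\rho)$-#DomSet. We enlarge one available family in finitely many steps, and call its members available. Products and scalar multiples of available multipliers can always be added.

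A *gadget* is an instance with a distinguished undecorated vertex, its *portal*. Its *signature* is the multiplier $u$ defined as follows. The coefficient of $x^k$ in $u_b$ is the total weight of the selections in which the portal has status $b$ and $k$ selected neighbors, with the portal's own factor omitted.

Identifying the portal with a vertex has the same effect as placing $u$ on that vertex. So the signature of a fixed gadget with available decorations is available. The same substitution applies to gadgets with several portals that realize relations, since a scope lies in one bag.

Put $g_b=u_bf_b$. An isolated vertex carrying $u$ has value
$$\operatorname{tr}(u)=g_0(0)+g_1(0).$$
Joining this vertex to a new portal gives the signature
$$\Phi(u)=\big(g_0(0)+g_1(0)x,\ \ g_0(1)+g_1(1)x\big).\tag{7.1}$$

We use two undecorated gadgets, which we identify with their signatures.

**The gadget $J$.** Lemma 5.1 with $U=\varnothing$ and $N=2$ gives a graph $G_\circ$ with a vertex $y$ that lies in $n_1>0$ solutions and is missing from $n_0>0$ solutions. Join a portal to $y$. Then $J_0=n_0+n_1x$, so the powers of $J_0$ span all polynomials.

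**The gadget $K$, for $\sigma\ne\{0\}$.** If $\sigma$ contains an odd $s$, take a provider for the one-vertex string $(1,s-1)$ and join a portal to that vertex. Then $K_1$ has degree one.

Otherwise, choose $s\in\sigma$ with $s\ge2$. Delete one edge from a clique on $s+1$ vertices and join a portal to both its ends. By the handshake lemma, $K_1=\alpha+\beta x^2$, and $\beta>0$. The powers of $K_1$ then span all even polynomials.

The next lemma is a form of Valiant's interpolation method [19].

**Lemma 7.1.** *Suppose the characters take exactly two values $\alpha,\beta$ at an available multiplier $u$, with $0<|\alpha|<|\beta|$. Let $e\in\mathcal V$ be the idempotent that is $1$ at the characters with value $\beta$ and $0$ at the others. Then $\alpha'(1-e)+\beta'e$ is available for any fixed $\alpha',\beta'$. In particular, one weight whose entries have different nonzero absolute values makes all weights available.*

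*Proof.* We have $u=(\alpha(1-e)+\beta e)(1+\nu)$ with $\nu$ nilpotent. The factor $(1+\nu)^t$ is a polynomial in $t$ of bounded degree that equals $1$ at $t=0$.

Replace each of the $N$ occurrences of the new multiplier by $u^t$. The resulting value is
$$\sum_{k=0}^N\alpha^{t(N-k)}\beta^{tk}Q_k(t),$$
where the $Q_k$ are polynomials of degree $O(N)$. The bases $\alpha^{N-k}\beta^k$ are distinct and nonzero. So $O(N^2)$ consecutive values of $t$ determine all $Q_k$ through a confluent Vandermonde system. The desired value is $\sum_k\alpha'^{N-k}\beta'^kQ_k(0)$. ∎

### 7.2 Simulating Characters

**Lemma 7.2.** *The family of all multipliers $h_{b,\lambda}=(x^b,\lambda x^b)$, where $(b,\lambda)$ is a character, is available.*

*Proof.* Each $h_{b,\lambda}$ has only finitely many distinct powers in $\mathcal V$. So there is a fixed list $h^{(1)},h^{(2)},\dots$ of these multipliers, with repetitions, such that we may assume each vertex carries a sublist. An instance has *level $k$* if only the first $k$ entries are used. It suffices to reduce level $k$ to level $k-1$.

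Let $h^{(k)}=h_{b^*,\lambda^*}$, and let $\chi=(b^*,\lambda^*)$. Remove $h^{(k)}$ from all vertices carrying it, and join these vertices to one new portal, the *apex*. This increases the width by at most one. If $u$ is the signature of the resulting gadget, the original value is $u_{b^*}(\lambda^*)=\chi(u)$.

Let $\mathcal A\subseteq\mathcal V$ be the span of the signatures of all gadgets of level $k-1$. It is a subalgebra that contains $1$, $J$, and $u$, and it is closed under $\Phi$. For any fixed $v\in\mathcal A$, we can compute $\operatorname{tr}(uv)$ with $O(1)$ calls of level $k-1$, by attaching fixed gadgets to the apex.

Let $C$ be the set of characters that agree with $\chi$ on $\mathcal A$. If $(0,1)\in C$, then $\chi(u)=u_0(1)$, which we compute by deleting the apex. So assume $(0,1)\notin C$.

We claim that $\chi$ vanishes on the ideal
$$\mathcal N=\{a\in\mathcal A:\operatorname{tr}(a\mathcal A)=0\}.$$
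The trace form is nondegenerate on $\mathcal A/\mathcal N$. So the claim gives a fixed $v\in\mathcal A$ with $\chi(a)=\operatorname{tr}(av)$ for all $a\in\mathcal A$, which finishes the proof.

Suppose the claim fails. The algebra $\mathcal A$ is a product of local algebras, one for each class of characters that agree on it. Hence $\mathcal N$ contains the idempotent $e$ that is $1$ on $C$ and $0$ on all other characters. Write $C_b=\{\lambda:(b,\lambda)\in C\}$. Since $J_0$ has degree one, $|C_0|\le1$.

**Case 1: $C_0=\{\lambda\}$, where $\lambda\neq1$.** The first coordinates of $\mathcal A$ include all polynomials. So there is $v\in e\mathcal A$ with $(v_0f_0)(k)=\lambda^k$, obtained from a multiple of $p_0/(x-\lambda)$. Here $0^0=1$.

The sequence $g=v_1f_1$ involves only roots in $C_1$. From $\operatorname{tr}(v)=0$ we get $g(0)=-1$, so $C_1\ne\varnothing$. All characters of $C$ agree on $\Phi(v)=(1-x,\lambda+g(1)x)$, and therefore
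$$1-2\lambda=\mu\,g(1)\qquad\text{for all }\mu\in C_1 .$$
As $\lambda\neq1/2$, the set $C_1$ consists of a single nonzero root $\mu$. This root is simple, so $g(k)=-\mu^k$ and $2\lambda=1+\mu^2$.

If $|\lambda|=1$, this forces $\lambda=1$, which we excluded. Hence $\lambda=0$ and $\mu=\pm\mathrm i$. Now compare the characters $(0,0)$ and $(1,\mu)$ on $\Phi(J^t)$, which has real coefficients. Taking real parts gives $(J_0^tf_0)(0)=(J_0^tf_0)(1)$ for all $t$. So $f_0$ is constant, contradicting $p_0(0)=0$.

**Case 2: $C_0=\varnothing$.** The sequence $g=e_1f_1$ is the nonzero part of the expansion of $f_1$ that belongs to the roots in $C_1$. We have $(v_1g)(0)=0$ for all $v\in\mathcal A$.

If $\sigma=\{0\}$, or if $\sigma$ has an odd element, then $v_1$ ranges over all polynomials modulo $p_1$. This gives $g=0$, a contradiction.

Otherwise, $K$ shows that $g$ vanishes on all even numbers and that $C_1\subseteq\{\mu,-\mu\}$ for some $\mu$. Since $f_1$ vanishes on odd numbers, so does $\nu_1$, and $w_{1,\mu}=w_{1,-\mu}$ for nonzero roots. So either $g=\nu_1$, or $g(0)\in\{w_{1,\mu},2w_{1,\mu}\}$. In both cases $g$ is nonzero at an even number, a contradiction. ∎

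Our next goal is to obtain all weights and one *useful* relation. This is a symmetric binary relation $W$ with $W_{00},W_{01}>0$, $W_{11}\ge0$, and $\det W\ne0$.

### 7.3 The Case $\rho\ne\mathbb N$

**Lemma 7.3.** *The pin is available.*

*Proof.* If $p_0(0)=0$, the pin is $h_{0,0}$. Otherwise $\rho$ is periodic from the start, with some period $L$. If also $p_1(0)=0$, the pin is $h_{1,0}^L=(x^L,0)$.

It remains to treat two sets that are both periodic from the start. Let $L\ge2$ be their least common period, so that $x^L=1$ in $\mathcal V$. The shift $h_{1,1}$ is available, and so is its inverse. Hence $(1,\lambda)$ is available for every root $\lambda$ of $p_0p_1$. These roots generate the group of $L$-th roots of unity, so $(1,\zeta)$ is available whenever $\zeta^L=1$.

Put $\psi_k(x)=f_0(k)+f_1(k)x$. This is a non-constant periodic sequence with terms in $\{0,1,x,1+x\}$. By (7.1), the multipliers
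$$\Phi\big((x^k,\zeta x^k)\big)=\big(\psi_k(\zeta x),\psi_{k+1}(\zeta x)\big)$$
are available.

**Case 1: no $\psi_k$ is zero, and some $\psi_k$ is $1+x$.** Choose $k$ such that $\psi_k$ is a monomial and $\psi_{k+1}=1+x$. Multiply the displayed multipliers over all $\zeta$. Since $\prod_\zeta(1+\zeta x)=1-(-x)^L$, the product is the weight $(\pm1,\,1-(-1)^L)$. For even $L$, this is a multiple of the pin. For odd $L$, apply Lemma 7.1.

**Case 2: some $\psi_k$ is zero, or all are monomials.** Then neither set is $\mathbb N$, so $L\ge3$ by non-triviality.

If all $\psi_k$ are monomials, some $(\psi_k,\psi_{k+1})$ equals $(1,x)$. This multiplier lets us shift $f_1$ relative to $f_0$ until two zeros meet. In either subcase, we can therefore use a periodic sequence $f_0(k)+f_1(k+d)x$ in which some, but not all, terms are zero. By (7.1), we obtain multipliers $(a_0,0)$ and $(0,a_1)$ with $a_0,a_1\in\{1,x,1+x\}$.

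As $L\ge3$, some $p_b$ has a root other than $\pm1$. Then $g=a_bf_b$ is non-negative, periodic, and non-constant. Choose $k$ with $g(k)>g(k+1)$. Applying $\Phi$ to the corresponding multiplier with $k$ shifts gives $(g(k)x^b,g(k+1)x^b)$. Cancel $x^b$ by further shifts. The result is a multiple of the pin, or Lemma 7.1 applies to it. ∎

**Lemma 7.4.** *If the pin is available, then so are all weights.*

*Proof.* Choose $r\in\rho$ with $r\ge1$. For $t\ge r$, put $g=J_0^tf_0$. Then $\Phi((1,0)J^t)$ is the weight $(g(0),g(1))$, and both entries are positive. If they differ for some $t$, apply Lemma 7.1.

Otherwise $(x-1)J_0^r$ annihilates $f_0$. The only root of $J_0$ is negative, so $p_0$ divides $x^2-1$. Thus $\rho$ is a parity class, and $\sigma$ is not.

Take any graph $H$ that has a solution, and any $T\subseteq V(H)$. Join a new pinned vertex to $T$ and to a portal. The signature is a weight whose entries count the solutions of $H$ that meet $T$ in an even and in an odd number of vertices, in some order. If these counts are ever positive and different, Lemma 7.1 applies.

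If they never are, all Fourier coefficients of the uniform distribution on the solutions of $H$ lie in $\{0,\pm1\}$. The sets $T$ with coefficient $\pm1$ form a subspace over $\mathbb F_2$, and the solutions lie in a translate of its orthogonal complement. By Parseval's identity, they fill this translate. So in every graph, the symmetric difference of three solutions is a solution. We show that this is false.

Let $\beta\in\{0,1\}$ be the parity of $\rho$. In a large star with center $v$, choose three selections as follows.

- If there are $s,s'\in\sigma$ of different parity, select $v$ with $s$ leaves, $v$ with $s'$ leaves, and $\beta$ leaves without $v$.
- Otherwise there are $s\in\sigma$ and $k\notin\sigma$ of the same parity. First select $v$ with $s$ leaves, and second select $\beta$ leaves without $v$. As the third selection, take a set of leaves such that the symmetric difference of all three contains exactly $k$ leaves. Its size has parity $\beta$.

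In both cases, $v$ is satisfied by each selection but not by their symmetric difference.

In each selection, a leaf can be satisfied by adding selected neighbors. Indeed, it has at most one so far, and a selected leaf has one only if $\sigma\ne\{0\}$. Prescribe suitable numbers of additional neighbors for the leaves, and none for $v$. Take two copies of the star with these data. Since $m$ divides $2$, the doubled strings satisfy Lemma 5.1. The provider together with the star edges is the required counterexample. ∎

**Lemma 7.5.** *If all weights are available, then so is a useful relation.*

*Proof.* Placing weights on $y$ turns $J_0$ into an arbitrary linear polynomial. With the pin, we thus obtain $(a,0)$ for every polynomial $a$. A vertex carrying $(a,0)$ and joined to two portals realizes $W(z,z')=(af_0)(z+z')$.

If $R_0\ge3$, prescribe the values $1,2,1$. If $R_0=2$, prescribe the first two values $1,2$. The third is then $0$, $1$, or $2$. In all cases $W$ is useful. ∎

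### 7.4 The Case $\rho=\mathbb N$

Now $p_0=x-1$ and $\sigma\neq\mathbb N$. Unselected vertices are unaffected by their neighbors. This gives the following tool.

> (∗) Suppose a vertex carries $u$ with $u_0(1)=1$, and $u_1f_1$ starts with $\gamma,0,0$. When joined to two portals, it realizes the relation $1+\gamma[z=z'=0]$.

Indeed, the vertex can be selected only when both portals are unselected. For $\gamma=1$, the relation is useful.

**Lemma 7.6.** *All weights and a useful relation are available.*

*Proof.* **Case 1: $\sigma$ is finite.** The only characters are $(0,1)$ and $(1,0)$. Their values at $J$ are $n_0+n_1$ and $n_0$, so Lemma 7.1 gives all weights.

Let $s=\max\sigma$. For $s=0$, (∗) applies to an undecorated vertex. For $s\geq1$, we use a gadget from [7]. Take a clique on $s$ vertices, each with weight $(0,1)$, and join it completely to the portal and to one further vertex. If the portal is selected, the further vertex must be unselected. If the portal is unselected, selecting the further vertex is feasible. So the signature $u$ has $u_1=x^s$ and $u_0(1)>0$. After weighting, (∗) applies with $\gamma=1$.

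**Case 2: $\sigma$ is infinite.** The shift $h_{1,1}$ is available. There is a $k$ with $k\notin\sigma$ and $k+1\in\sigma$, and then $\Phi((x^k,x^k))=(1,1+x)$.

We first obtain the weights. If some $k'\in\sigma$ has $k'+1\notin\sigma$, then $\Phi((x^{k'},x^{k'}))=(1+x,1)$. This is the weight $(2,1)$, and Lemma 7.1 applies.

Otherwise $\sigma=\{k+1,k+2,\dots\}$. The multiplier $(1,1+x)$ has value $2$ at the character $(1,1)$ and value $1$ at the others. Lemma 7.1 provides $1-e$, which turns $f_1$ into $f_1-1$. After $k$ shifts, (∗) applies with $\gamma=-1$ and realizes the disjunction. Imposing the disjunction on a portal and the vertex $y$ of $G_\circ$ gives the weight $(n_1,n_0+n_1)$. Again Lemma 7.1 applies.

With all weights, we have $\Phi((x^k,\beta x^k))=(1,1+\beta x)$ for every $\beta$. Taking products with weights and shifts gives $(1,a)$ and $(0,a)$ for every polynomial $a$.

If $R_1\ge3$, choose $a$ so that $af_1$ starts with $1,0,0$, and use (∗). For $\sigma=\mathbb N\setminus\{0\}$, the choice $a=x-1$ does the same.

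The only remaining possibility is a parity class. Choose $a$ so that $af_1$ starts with $1,2,1$. Join a vertex carrying $(0,a)$ to two portals, and give each portal one shift. Each portal gains two selected neighbors, which has no effect. So we realize a useful relation. ∎

### 7.5 Proof of Theorem 4.2

By the preceding lemmas, all weights and a useful relation $W$ are available. The vertex $y$ in a fresh copy of $G_\circ$, with weight $(1/n_0,1/n_1)$, serves as a free Boolean variable.

If $W_{11}\ne0$, use such a variable to form
$$W\operatorname{diag}(W_{11}^2,-W_{01}^2)\,W.$$
Its $11$-entry is zero. Its $00$-entry is $W_{00}^2W_{11}^2-W_{01}^4\ne0$, and its $01$-entry is $W_{01}W_{11}\det W\ne0$. So in either case we have a symmetric relation that vanishes only at $11$. Weights normalize it to NAND.

Take a free variable with weight $(1,\beta)$ and impose NAND between it and each of $z_1,\dots,z_d$. This realizes $1+\beta\prod_i(1-z_i)$. For $d=2$ and $\beta=-1$, its product with NAND is disequality, so we can negate variables. Finally, every relation $F$ satisfies
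$$F(z)=\prod_{\xi\in\{0,1\}^d}\big(1+(F(\xi)-1)[z=\xi]\big),$$
and we can realize each factor. ∎

## 8 Matching Upper Bounds

### 8.1 Proof of Lemma 4.3

Process the path decomposition by introducing vertices, introducing edges, and forgetting vertices. Each vertex $u$ of the current bag has a state $(z_u,j_u)$ with $0\le j_u<R_{z_u}$. It stands for the monomial $x^{j_u}$ modulo $p_{z_u}$.

- A new vertex branches into $(0,0)$ and $(1,0)$.
- An edge to a selected neighbor multiplies the monomial by $x$. If $x^{R_b}$ arises, we replace it by $x^{R_b}-p_b$ and branch over the terms, with their integer coefficients as weights.
- Forgetting $u$ multiplies the weight by $f_{z_u}(j_u)$.

The total weight of all runs is the number of solutions. For $m=1$, this proves the lemma.

Let $m\ne1$. Choose a divisor $M$ of $m$ as follows: $M=2$ if $m=2$, and otherwise $M$ is $4$ or an odd prime. Let $\pi$ be the prime dividing $M$, and put $d_b=\lceil R_b/M\rceil$. Since $\max\{R_0,R_1\}\ge2$, a direct check gives
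$$c_{\sigma,\rho}=\max\{R_0,\ R_1,\ d_0+d_1\}.\tag{8.1}$$

**The congruence.** Let $\alpha_1,\alpha_0$ be the residues of $\sigma,\rho$ modulo $M$. At any step, let $X$ be the bag and $F$ the set of forgotten vertices. Let $B$ be the adjacency matrix of the edges introduced so far, with diagonal entries $\alpha_0-\alpha_1$ on $F$.

By Fact 3.2(4), a state always records the true number of selected neighbors modulo $M$. So every run of nonzero weight satisfies, over $\mathbb Z_M$,
$$(Bz)_F=\alpha_0\mathbf 1\qquad\text{and}\qquad (Bz)_X=j .$$
If the first system has no solution, the answer is zero. Otherwise let $Y=\{y:(By)_F=0\}$. Since $B$ is symmetric,
$$y_X\cdot j\equiv z_X\cdot(By)_X-\alpha_0\sum_{v\in F}y_v\pmod M\qquad(y\in Y).\tag{8.2}$$

**The encoding.** Let $\bar Y\subseteq\mathbb F_\pi^X$ consist of the vectors $y_X$ modulo $\pi$. Choose $P\subseteq X$ such that the projection $\bar Y\to\mathbb F_\pi^P$ is bijective.

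The vectors $z$ of any two runs differ by an element of $Y$. So $z_X$ is an affine function of $z_P$ modulo $\pi$, and this determines the 0/1-vector $z_X$.

The projection $Y\to\mathbb Z_M^P$ is onto modulo $\pi$, and hence onto. Apply (8.2) to vectors $y$ whose restrictions to $P$ are the unit vectors. This shows that $j_P\bmod M$ is an affine function of $j_{X\setminus P}$ and $z_X$. All coefficients can be computed in polynomial time.

We therefore store only $(z_u,\lfloor j_u/M\rfloor)$ for $u\in P$, and only $j_u$ for $u\notin P$. By (8.1), each fits into one $c_{\sigma,\rho}$-ary register.

The full state of any one vertex can be decoded with $O(1)$ extra registers. A status needs one sweep over $P$ with an accumulator modulo $\pi$. A residue $j_u\bmod M$ needs one sweep over $X$ with an accumulator modulo $M$, decoding each status on the way.

**Updating the encoding.** A new vertex is added to $P$. A new edge does not change $Y$.

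Forgetting $u$ imposes one more equation over $\mathbb Z_M$, so $\bar Y$ loses at most one dimension. This removes at most one element from $P$. Dropping the coordinate $u$ then removes $u$ from $P$, if present, and adds at most one element.

So each step concerns $O(1)$ vertices. Decode their states, perform the step, write their new codes, and reset the extra registers. This preserves all runs of nonzero weight and uses $\mathsf{pw}+O(1)$ registers. ∎

### 8.2 Proof of Theorem 1.5

Run the same dynamic program on a nice tree decomposition. By Section 8.1, each table has at most $(c_{\sigma,\rho})^{|X|}$ nonzero entries, and we store only these. Only join nodes need further work. There, for each $z_X$, we must multiply two polynomials in variables $x_u$, $u\in X$, modulo all $p_{z_u}(x_u)$.

If $m=1$, put $P=\varnothing$ and consider all $z_X$. Otherwise, intersect the restrictions to $X$ of the modules $Y$ of the two children, and choose $P$ for this intersection as above. A vector $z_X$ that occurs in both tables is then determined by $z_P$.

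For fixed $z_X$, equation (8.2) expresses $j_P\bmod M$ as an affine function of $j_{X\setminus P}$ in each table, with the same linear part. So the product also has this form. It suffices to multiply in time
$$\prod_{u\in P}d_{z_u}\prod_{u\notin P}R_{z_u}\cdot n^{O(1)},$$
because these bounds sum to at most $(c_{\sigma,\rho})^{|X|}n^{O(1)}$.

We use evaluation and interpolation, after the standard device of perturbing repeated roots. Let $\epsilon$ and $\eta$ be indeterminates.

- For $u\notin P$, replace the zero roots of $p_{z_u}$ by $\eta,2\eta,\dots$. The evaluation points for $x_u$ are the resulting $R_{z_u}$ distinct roots.
- For $u\in P$, Fact 3.2(4) shows that $p_{z_u}$ divides $Q(x^M)$ for a monic $Q$ of degree $d_{z_u}$ whose nonzero roots are simple. Replace its zero roots by $\epsilon^M,(2\epsilon)^M,\dots$. The evaluation points for $x_u$ are one $M$-th root of each resulting root.

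Evaluate both polynomials on this grid, one coordinate at a time, starting with $P$. Multiply pointwise. Interpolate in the coordinates outside $P$ and set $\eta=0$.

For each $j_{X\setminus P}$, the exponent of $x_u$ with $u\in P$ now lies in a known residue class modulo $M$. The evaluation points are nonzero and have distinct $M$-th powers. So we can interpolate in these coordinates too, obtaining the product modulo the perturbed polynomials $Q(x_u^M)$. Finally, set $\epsilon=0$ and reduce modulo $p_{z_u}$.

Every intermediate table has the stated size. Its entries are rational functions in $\epsilon,\eta$ of degree $O(|X|)$ and polynomial bit length. ∎

## 9 Sets That Are Not Ultimately Periodic

We now assume the hypotheses of Theorem 1.6. The following lemma replaces Lemmas 7.2 and 7.3.

**Lemma 9.1.** *Consider instances with $N$ vertices, each carrying a bounded number of pins (if $\rho\ne\mathbb N$) or shifts (if $\rho=\mathbb N$), and no other decoration. They reduce to $(\sigma,\rho)$-#DomSet in time $\theta(N+O(1))^{O(1)}$, with an increase of $O(1)$ in the pathwidth.*

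*Proof.* Let $f$ be the indicator sequence of $\tau$, and fix a polynomial $a\ne0$. We can compute a polynomial $Q$ of degree less than $\theta(N+1+\deg a)$ such that $Qaf$ has prescribed values on $0,\dots,N$. To do so, choose a finite sequence that $a$ maps to these values, and solve for $Q$ so that $Qf$ starts with it.

As in Lemma 7.2, we remove the multipliers level by level, using one apex per level. Let $\mathcal A$ be the span of the signatures of undecorated gadgets. We reduce coordinate $b$ modulo $p_b$ when $R_b$ is finite.

**Case 1: $\tau=\rho$.** The algebra $\mathcal A$ contains some $(a,0)$ with $a\ne0$. If $R_1$ is finite or $J_1$ is constant, a suitable polynomial in $J$ is of this form. Otherwise, by (7.1) and Fact 3.2, the pairs of linear coefficients of the $\Phi(J^t)$ span $\mathbb Q^2$. Some combination then has linear coefficients $(1,0)$, and we subtract a constant.

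Multiplying by a polynomial in $J$ gives $(Qa,0)$. Prescribe the values $1,0,\dots,0$. The apex is then unselected and has no selected neighbor, so it simulates all pins.

**Case 2: $\tau=\sigma$ and $R_0$ is finite.** A suitable polynomial in $K$ has the form $(0,a)$ with $a\ne0$. So the apex can be forced to be selected, with a prescribed weight for each number of selected neighbors. If $\sigma$ has only even elements, we use the even part of $Q$ and control only the even numbers. By the handshake lemma, these are the only numbers that occur, as long as no selected vertex carries a multiplier.

*Suppose $\rho\ne\mathbb N$ and $p_0(0)\neq0$.* The values $1,0,\dots,0$ simulate $(x,0)$. With $L$ levels, where $L$ is a period of $\rho$, we obtain the pin.

*Suppose $p_0(0)=0$.* By (7.1), the elements $\Phi((0,a)K^t)$ span $(x,0)$. They also span $(0,x)$ if $\sigma$ has an odd element. If it has none, the second coordinate of $\Phi(J^t)$ has no linear term. Either way, we can subtract the linear terms of $\Phi(J^t)$ and obtain the weight $(g(0),g(1))\in\mathcal A$, where $g=J_0^tf_0$. Its entries differ for some $t$, so $(1,0)\in\mathcal A$. Hence $(p_0/x,0)\in\mathcal A$. Up to a nonzero factor, an apex with this multiplier simulates all pins.

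*Suppose $\rho=\mathbb N$.* The values $1,\dots,1$ simulate one level of shifts. If $\sigma$ has only even elements, this works directly for the first level.

For the other levels in that case, modify $K$ to a gadget $K'$. Join the portal to only one end of the deleted edge, and put a first-level shift on the other end. Then $K'_1$ has degree one, so every $Q$ has the form $Q'(K_1)+K_1'Q''(K_1)$. Each resulting gadget uses $K'$ at most once. Thus the first-level apex has at most $N+O(1)$ neighbors. ∎

*Proof of Theorem 1.6.* Lemmas 7.4 to 7.6 and Section 7.5 remain valid for the present pair once pins or shifts are given. They apply Lemma 7.1 only to weights, where its proof needs no periodicity. Pins are idempotent, and shifts are placed only on inner vertices of fixed gadgets. So the resulting instances have the form required by Lemma 9.1.

Apply Lemma 4.1 with a constant so large that the assumed algorithm contributes a factor of at most $O(2^{\varepsilon\mathsf{pw}})$. The total time is $2^{\varepsilon\mathsf{pw}}\theta(n^C)^{O(1)}$ for some constant $C$.

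The function $\theta$ is non-decreasing, and $\theta(N)=N$ for infinitely many $N$ by Fact 3.2. For each such $N$, the length $n=\lfloor N^{1/C}\rfloor$ satisfies $\theta(n^C)\le(n+1)^C$. ∎
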